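\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm,enumerate}
\usepackage[a4paper,width={15cm},left=3cm,bottom=3.5cm,top=3.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\Re}{\mathop{\mathfrak{Re}}}
\renewcommand{\Im}{\mathop{\mathfrak{Im}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Convergence of Aharonov--Bohm eigenfunctions\\
with a moving pole via Taylor's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Abatangelo and Felli on the sharp
rate of convergence of Dirichlet eigenfunctions of Aharonov--Bohm operators
with half-integer circulation and a moving interior pole. A Taylor
polynomial of the limit eigenfunction is an exact local solution for the
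displaced pole, and this reduces the theorem to dominated convergence for a
Taylor remainder. The limit turns out to be explicit and independent of the
direction of motion.
\end{abstract}

\section{Introduction}

Given a point $a=(a_1,a_2)$ of the plane, let
\[
A_a(x)=\frac{\big(-(x_2-a_2),\,x_1-a_1\big)}{2|x-a|^2},
\qquad x\in\R^2\setminus\{a\},
\]
be the Aharonov--Bohm potential of circulation $1/2$ whose pole is $a$. We
fix a bounded, simply connected domain $\Omega\subset\R^2$ containing the
origin, and write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the
$L^2$ norm and scalar product on $\Omega$. For $a\in\Omega$, completing
$C^\infty_{\rm c}(\Omega\setminus\{a\},\C)$ in the norm
\[
\|u\|_a=\big(\|(i\nabla+A_a)u\|^2+\|u\|^2\big)^{1/2}
\]
gives the space
\begin{equation}\label{eq:space}
H^{1,a}_0(\Omega,\C)=\big\{u\in H^1_0(\Omega,\C):
\tfrac{u}{|x-a|}\in L^2(\Omega,\C)\big\},
\end{equation}
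see \cite{LW} and \cite[Section 2]{BNNT}. The problem
\begin{equation}\label{eq:Ea}\tag{$E_a$}
\begin{cases}
(i\nabla+A_a)^2u=\lambda u,&\text{in }\Omega,\\
u=0,&\text{on }\partial\Omega,
\end{cases}
\end{equation}
is understood weakly in this space. It has an orthonormal basis of
eigenfunctions, with eigenvalues $0<\lambda_1^a\leq\lambda_2^a\leq\dots$.

The dependence of \eqref{eq:Ea} on the pole has received attention because
of its link with spectral minimal partitions \cite{HHO}. The maps
$a\mapsto\lambda_j^a$ are continuous \cite{BNNT,Lena}, and the leading term
in the variation of a simple eigenvalue was found in \cite{AF1,AF2}. The
corresponding result for eigenfunctions is due to Abatangelo and Felli
\cite{AF3}. Our purpose is to prove this last result by an elementary
argument.

Suppose that, for some $n_0\geq1$,
\begin{equation}\label{eq:simple}
\lambda_0:=\lambda_{n_0}^0\quad\text{is simple},
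\end{equation}
and let $\varphi_0$ be an associated eigenfunction of $(E_0)$ with
$\|\varphi_0\|=1$. We identify $\R^2$ with $\C$. By
\cite[Theorem 1.3]{FFT}, there are an odd integer $k\geq1$ and
$(\beta_1,\beta_2)\in\C^2\setminus\{(0,0)\}$ such that
\begin{equation}\label{eq:order}
r^{-k/2}\varphi_0(re^{it})\to
e^{i\frac t2}\Big(\beta_1\cos\frac{kt}2+\beta_2\sin\frac{kt}2\Big)
\quad\text{as $r\to0^+$, uniformly in $t$}.
\end{equation}
For $a=|a|e^{i\alpha}\neq0$, $\alpha\in[0,2\pi)$, let $\theta_a(x)$ and
$\theta_0^a(x)$ be the arguments of $x-a$ and of $x$, both taken in
$[\alpha,\alpha+2\pi)$. Let $\varphi_a$ be an eigenfunction of
\eqref{eq:Ea} for the eigenvalue $\lambda_{n_0}^a$, normalized by
\begin{equation}\label{eq:norm}
\|\varphi_a\|=1,\qquad
\int_\Omega e^{\frac i2(\theta_0^a-\theta_a)}\varphi_a
\overline{\varphi_0}\,dx\in(0,+\infty).
\end{equation}

\begin{theorem}\label{t:main}
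Assume \eqref{eq:simple}, \eqref{eq:order} and \eqref{eq:norm}. There is a
constant $\mathfrak L>0$, depending only on $k$, such that
\begin{equation}\label{eq:main}
\lim_{a\to0}|a|^{-k}\Big\|(i\nabla+A_a)\varphi_a-
e^{\frac i2(\theta_a-\theta_0^a)}(i\nabla+A_0)\varphi_0\Big\|^2
=(|\beta_1|^2+|\beta_2|^2)\,\mathfrak L.
\end{equation}
Its value is
\begin{equation}\label{eq:value}
\mathfrak L=\frac{k\pi}{2^{2k-1}}\binom{k-1}{\frac{k-1}2}^{2}.
\end{equation}
\end{theorem}

In \cite[Theorem 1.1]{AF3} the limit is taken along a ray $a=|a|p$, with
$p=e^{i\alpha}$. The constant there is a number $\mathfrak L_p>0$, which is
shown to be a continuous, even and $\frac{2\pi}k$-periodic function of
$\alpha$. Theorem \ref{t:main} contains all these assertions, since it
gives $\mathfrak L_p=\mathfrak L$ for every $p$. The number
\eqref{eq:value} is already known as the coefficient in the expansion of
the eigenvalue, which Abatangelo, Felli and L\'ena computed in
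\cite[Theorem 2.3]{AFL}. Their paper also contains explicit limit profiles
for a related mixed boundary value problem.

The proof in \cite{AF3} starts from the eigenvalue asymptotics and the
blow-up theorem for $\varphi_a$ of \cite{AF1,AF2}, which rest on an Almgren
type monotonicity formula. It adds an estimate outside disks of radius
$R|a|$ and the study of a limit problem with cracks. Other circulations are
treated along similar lines in \cite{AFNN}. A later approach, due to Felli,
Noris, Ognibene and Siclari \cite{FNOS} (see also \cite{FNS,AF4}), covers
several coalescing poles. It uses a corrector defined by a minimization
problem with jump conditions, together with trace and Hardy inequalities in
cracked domains and a blow-up analysis of the minimizers.

Here we write the corrector down. In a local gauge $\varphi_0$ becomes a
solution $u$ of $-\Delta u=\lambda_0u$, and we consider
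\[
x\mapsto\sum_{j=0}^{(k-1)/2}\frac1{j!}\big((a\cdot\nabla)^ju\big)(x-a).
\]
This function solves the same equation, but it branches at $a$ instead of
$0$. It has finite energy, because $u$ vanishes to order $k/2$ and is
differentiated at most $(k-1)/2$ times. By Taylor's formula it differs from
$u(x)$ by $O(|a|^{(k+1)/2})$ away from the origin. After a cut-off it
therefore approximates $\varphi_a$ with an error that is negligible in
\eqref{eq:main}.

Re-expanding a solution about a displaced centre is an old idea, familiar
from the addition theorems for Bessel functions \cite[Chapter XI]{Watson}.
The passage from approximate to true eigenfunctions through a spectral gap
is classical too, and approximate eigenfunctions for a moving pole appear
in \cite[Section 6]{BNNT}. The changes of gauge and scale are those of the
papers quoted above. Besides the setting just described, the only fact on
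Aharonov--Bohm operators that we use is the continuity of the eigenvalues.

Section \ref{sec:prelim} collects notation and bounds on the derivatives of
$\varphi_0$. In section \ref{sec:profile} we study the scaled Taylor
remainder and its limit. In section \ref{sec:rate} we construct the
approximate eigenfunction, compare it with $\varphi_a$, and deduce Theorem
\ref{t:main}.

\section{Preliminaries and notation}\label{sec:prelim}

We set
\[
m=\frac{k-1}2,\qquad \nu=\frac k2=m+\frac12.
\]
Let $D_r=\{|x|<r\}$. We fix $\rho>0$ with
$\overline{D_{3\rho}}\subset\Omega$, and a cut-off function
$\eta\in C^\infty_{\rm c}(D_{2\rho},[0,1])$ equal to $1$ in $D_\rho$. The
pole $a=|a|e^{i\alpha}$ is always small, in particular $0<|a|<\rho/2$.
Constants denoted by $C$ or $C_j$ do not depend on $a$.

By \cite[Theorem 1.1]{BNNT}, each map $a\mapsto\lambda_j^a$ is continuous
in $\Omega$. Applying this to the indices adjacent to $n_0$ and using
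\eqref{eq:simple}, we find $\delta>0$ such that, for small $a$,
\begin{equation}\label{eq:gap}
|\lambda_j^a-\lambda_0|\geq\delta\quad\text{for all }j\neq n_0.
\end{equation}

If $\theta$ is any smooth local branch of the polar angle centred at a
point $b$, then $\nabla\theta=2A_b$, and so
\begin{equation}\label{eq:gauge}
(i\nabla+A_b)(e^{\frac i2\theta}u)=ie^{\frac i2\theta}\nabla u.
\end{equation}
The jumps of $\theta_a$ and $\theta_0^a$ cancel outside the segment
$[0,a]$. Hence $g_a:=e^{\frac i2(\theta_a-\theta_0^a)}$ is smooth there,
and
\begin{equation}\label{eq:ga}
(i\nabla+A_a)(g_au)=g_a(i\nabla+A_0)u\quad\text{outside }[0,a].
\end{equation}
Derivatives of functions which jump across this segment are always taken
in its complement.

On the slit plane $\Sigma=\C\setminus[0,+\infty)$, powers are defined by
the choice $\arg z\in(0,2\pi)$. We use the change of variable $x=az$
(complex product), for which $\theta_0^a(az)=\alpha+\arg z$. Let
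\begin{align*}
W_a(z)&=|a|^{-\nu}e^{-\frac i2\theta_0^a(az)}\varphi_0(az),
&&z\in\Sigma\cap D_{3\rho/|a|},\\
\psi_\alpha(z)&=b_+e^{i\nu\alpha}z^\nu+b_-e^{-i\nu\alpha}\,\overline{z^\nu},
&&z\in\Sigma,
\end{align*}
where $b_\pm=\frac12(\beta_1\mp i\beta_2)$.

\begin{lemma}\label{l:der}
For every integer $j\geq0$ the following hold.
\begin{enumerate}[\rm (i)]
\item $|\nabla^j\varphi_0(x)|\leq C_j|x|^{\nu-j}$ in
$D_{3\rho}\setminus\{0\}$, and $|\nabla^jW_a(z)|\leq C_j|z|^{\nu-j}$ in
$\Sigma\cap D_{3\rho/|a|}$.
\item For each $z\in\Sigma$, $\nabla^j(W_a-\psi_\alpha)(z)\to0$ as
$|a|\to0$, uniformly in $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $\phi_r(x)=r^{-\nu}\varphi_0(rx)$ solve
$(i\nabla+A_0)^2\phi_r=r^2\lambda_0\phi_r$. By \eqref{eq:order}, as
$r\to0^+$ they converge locally uniformly in $\C\setminus\{0\}$ to
\[
\phi(se^{it})=s^\nu e^{i\frac t2}\big(b_+e^{i\nu t}+b_-e^{-i\nu t}\big).
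\]
This formula holds for all real $t$, since $k$ is odd. Interior elliptic
estimates improve the convergence to
$C^\infty_{\rm loc}(\C\setminus\{0\})$. In particular $\nabla^j\phi_r$
stays bounded on the unit circle. This is the first bound in (i) for small
$|x|$, and for the remaining $x$ it follows from the smoothness of
$\varphi_0$ in $\Omega\setminus\{0\}$. Finally,
\[
W_a(z)=e^{-\frac i2(\alpha+\arg z)}\phi_{|a|}(e^{i\alpha}z),\qquad
\psi_\alpha(z)=e^{-\frac i2(\alpha+\arg z)}\phi(e^{i\alpha}z),
\]
and $|\nabla^je^{-\frac i2\arg z}|\leq C_j|z|^{-j}$, so the Leibniz rule
gives the other assertions.
\end{proof}

\section{The limit profile as a Taylor remainder}\label{sec:profile}

If $z\in\Sigma$, the whole segment from $z-1$ to $z$ lies in $\Sigma$. For
$f$ smooth near this segment, Taylor's formula reads
\begin{equation}\label{eq:taylor}
\mathcal Rf(z):=f(z)-\sum_{j=0}^m\frac1{j!}\,\partial_1^jf(z-1)
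=\frac1{m!}\int_0^1t^m\,\partial_1^{m+1}f(z-t)\,dt,
\end{equation}
where $\partial_1$ is the derivative with respect to $\Re z$. We apply it
to $W_a$ and to $z^\nu$, and define
\[
w_a=\mathcal RW_a\quad\text{in }\Sigma_a:=\Sigma\cap D_{2\rho/|a|}
\]
and the holomorphic function
\begin{equation}\label{eq:F}
F(z)=z^\nu-\sum_{j=0}^m\binom\nu j(z-1)^{\nu-j},\qquad z\in\Sigma.
\end{equation}

\begin{lemma}\label{l:bounds}
In $\Sigma_a$ we have $|w_a(z)|\leq C|z|^{-1/2}$ and
$|\nabla w_a(z)|\leq CG(z)$, where $G\in L^2(\R^2)$ is given by
\[
G(z)=\begin{cases}
|z|^{-1/2}+|z-1|^{-1/2},&\text{if }|z|<2,\\
|z|^{-3/2},&\text{if }|z|\geq2.
\end{cases}
\]
\end{lemma}

\begin{proof}
We insert Lemma \ref{l:der}(i) into \eqref{eq:taylor}. For $|z|<2$ we use
the finite sum, in which $\nu-j\geq\frac12$: each term is bounded and has
gradient at most $CG$. For $|z|\geq2$ we use the integral, in which
$|z-t|\geq|z|/2$ and $\nu-(m+1)=-\frac12$.
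\end{proof}

\begin{lemma}\label{l:limit}
The number $\mathfrak L:=\int_\Sigma|F'|^2$ is finite and positive, and
\[
\lim_{a\to0}\int_{\Sigma_a}\eta(az)^2\,|\nabla w_a(z)|^2
=(|\beta_1|^2+|\beta_2|^2)\,\mathfrak L,
\]
the integrals being taken with respect to area.
\end{lemma}

\begin{proof}
The operator $\mathcal R$ is linear and commutes with conjugation, so
$\mathcal R\psi_\alpha=b_+e^{i\nu\alpha}F+b_-e^{-i\nu\alpha}\overline F$.
The identity $|\nabla u|^2=2|\partial_zu|^2+2|\partial_{\bar z}u|^2$ then
gives
\[
|\nabla\mathcal R\psi_\alpha|^2=2(|b_+|^2+|b_-|^2)|F'|^2
=(|\beta_1|^2+|\beta_2|^2)|F'|^2,
\]
which does not depend on $\alpha$. By Lemma \ref{l:der}(ii) at the points
$z$ and $z-1$, we have $\nabla(w_a-\mathcal R\psi_\alpha)(z)\to0$ for every
$z\in\Sigma$. Thus the integrand, extended by zero, tends pointwise to
$(|\beta_1|^2+|\beta_2|^2)|F'|^2$. It is at most $CG^2$ by Lemma
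\ref{l:bounds}, so dominated convergence gives the limit and its
finiteness. The term $j=m$ of \eqref{eq:F} makes $F'$ unbounded near $z=1$,
hence $\mathfrak L>0$.
\end{proof}

The next computation serves only to evaluate the constant. It is not needed
for \eqref{eq:main}, nor to recover the theorem of \cite{AF3}.

\begin{proposition}\label{p:value}
The number $\mathfrak L$ is given by \eqref{eq:value}.
\end{proposition}

\begin{proof}
Let $\kappa=4^{-m}\binom{2m}m$. Then
$\nu(\nu-1)\cdots(\nu-m)/m!=\nu\kappa$, and Euler's Beta function satisfies
$B(\nu,\frac12)=\pi\kappa$. By \eqref{eq:taylor},
\begin{equation}\label{eq:Fint}
F(z)=\nu\kappa\int_0^1t^m(z-t)^{-1/2}\,dt.
\end{equation}
Write $F=P+iQ$, with $P,Q$ real, in the upper half-plane $\R^2_+$. The
boundary values are read from \eqref{eq:F} and \eqref{eq:Fint}: $P=0$ on
$(-\infty,0)$, $Q=0$ on $(1,+\infty)$, and
\[
P(s)=s^\nu,\qquad Q(s)=-\nu\kappa\int_s^1t^m(t-s)^{-1/2}\,dt
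\qquad\text{for }0<s<1.
\]
We apply Green's formula to $Q$ in $\R^2_+$. Half-circles around $0$, $1$
and $\infty$ contribute nothing in the limit, because
$|F|\leq C(1+|z|)^{-1/2}$ and $|F'|\leq CG$. Since
$|F'(\bar z)|=|F'(z)|$ and $\partial_2Q=\partial_1P$, we obtain
\begin{align*}
\mathfrak L=2\int_{\R^2_+}|\nabla Q|^2=-2\int_\R Q\,\partial_1P\,ds
&=2\nu^2\kappa\int_0^1t^m\int_0^ts^{\nu-1}(t-s)^{-1/2}\,ds\,dt\\
&=2\pi\nu^2\kappa^2\int_0^1t^{2m}\,dt=\pi\nu\kappa^2,
\end{align*}
which is \eqref{eq:value}.
\end{proof}

\section{Sharp rate for the eigenfunctions}\label{sec:rate}

We now return to the original variables and build an approximation of
$\varphi_a$ which differs from $g_a\varphi_0$ by a scaled and truncated
copy of $w_a$.

\subsection{Construction of an approximate eigenfunction}

Let $X_a=a\cdot(\nabla-iA_0)$ be the magnetic derivative along the vector
$a\in\R^2$. For $x\in D_{2\rho}\setminus\{a\}$ we put
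\[
\tau_a(x)=\sum_{j=0}^m\frac1{j!}\,(X_a^j\varphi_0)(x-a),\qquad
r_a=g_a\varphi_0-\tau_a,
\]
and in $\Omega$ we define
\begin{equation}\label{eq:va}
v_a=\eta\,\tau_a+(1-\eta)g_a\varphi_0=g_a\varphi_0-\eta\,r_a.
\end{equation}
By \eqref{eq:gauge},
$(X_a^j\varphi_0)(az)=|a|^\nu e^{\frac i2\theta_0^a(az)}\partial_1^jW_a(z)$.
Since $\theta_0^a(x-a)=\theta_a(x)$, it follows that, for $z\in\Sigma_a$,
\begin{equation}\label{eq:scaling}
r_a(az)=|a|^\nu e^{\frac i2\theta_a(az)}w_a(z),\qquad
\big|\big((i\nabla+A_a)r_a\big)(az)\big|=|a|^{\nu-1}|\nabla w_a(z)|.
\end{equation}
Lemma \ref{l:bounds} thus gives $|r_a(x)|\leq C|a|^{m+1}|x|^{-1/2}$ a.e.\ in
$D_{2\rho}$, and $|(i\nabla+A_a)r_a|\leq C|a|^{m+1}$ a.e.\ in
$D_{2\rho}\setminus D_\rho$. Consequently
\begin{equation}\label{eq:small}
\|r_a\|_{L^2(D_{2\rho})}
+\|(i\nabla+A_a)r_a\|_{L^2(D_{2\rho}\setminus D_\rho)}\leq C|a|^{m+1}.
\end{equation}

\begin{lemma}\label{l:quasi}
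The function $v_a$ belongs to $H^{1,a}_0(\Omega,\C)$. Moreover there is
$f_a\in L^2(\Omega,\C)$, with $\|f_a\|\leq C|a|^{m+1}$, such that
\begin{equation}\label{eq:weak}
\big\langle(i\nabla+A_a)v_a,(i\nabla+A_a)u\big\rangle
-\lambda_0\langle v_a,u\rangle=\langle f_a,u\rangle
\quad\text{for all }u\in H^{1,a}_0(\Omega,\C).
\end{equation}
\end{lemma}

\begin{proof}
The function $\tau_a$ is smooth in $D_{2\rho}\setminus\{a\}$. Since $A_0$
is homogeneous of degree $-1$ and $\nu-m=\frac12$, Lemma \ref{l:der}(i)
gives
\[
|\tau_a(x)|\leq C|x-a|^{1/2},\qquad|\nabla\tau_a(x)|\leq C|x-a|^{-1/2}.
\]
The factor $(1-\eta)g_a$ is smooth in $\R^2$ and vanishes in $D_\rho$.
Hence $v_a$ is smooth in $\Omega\setminus\{a\}$ and lies in the space
\eqref{eq:space}.

Near any point other than the origin, the gauge \eqref{eq:gauge} turns
$X_a$ into $a\cdot\nabla$ and $(i\nabla+A_0)^2$ into $-\Delta$. These
operators commute, so each $X_a^j\varphi_0$ solves
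$(i\nabla+A_0)^2u=\lambda_0u$ in $\Omega\setminus\{0\}$. Translating by
$a$, we get
\[
(i\nabla+A_a)^2\tau_a=\lambda_0\tau_a\quad\text{in }D_{2\rho}\setminus\{a\}.
\]
By \eqref{eq:ga}, $g_a\varphi_0$ solves the same equation in
$\Omega\setminus[0,a]$. Therefore the function
$f_a:=(i\nabla+A_a)^2v_a-\lambda_0v_a$, computed pointwise in
$\Omega\setminus\{a\}$, vanishes outside the annulus
$D_{2\rho}\setminus D_\rho$. In the annulus it equals
\[
f_a=r_a\Delta\eta-2i\nabla\eta\cdot(i\nabla+A_a)r_a,
\]
so $\|f_a\|\leq C|a|^{m+1}$ by \eqref{eq:small}. Integration by parts gives
\eqref{eq:weak} for $u\in C^\infty_{\rm c}(\Omega\setminus\{a\},\C)$, and
such functions are dense in $H^{1,a}_0(\Omega,\C)$ by definition.
\end{proof}

\subsection{Comparison with the true eigenfunction}

\begin{lemma}\label{l:compare}
For small $a$ we have $\|\varphi_a-v_a\|_a\leq C|a|^{m+1}$.
\end{lemma}

\begin{proof}
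Let $\{\varphi_j^a\}$ be an orthonormal basis of eigenfunctions of
\eqref{eq:Ea} with $\varphi_{n_0}^a=\varphi_a$. Put
$c_j=\langle v_a,\varphi_j^a\rangle$ and $c=c_{n_0}$. Taking
$u=\varphi_j^a$ in \eqref{eq:weak}, we find
$(\lambda_j^a-\lambda_0)c_j=\langle f_a,\varphi_j^a\rangle$. The quotient
$(1+t)/(t-\lambda_0)^2$ is bounded on
$\{t\geq0:|t-\lambda_0|\geq\delta\}$, so \eqref{eq:gap} yields
\begin{equation}\label{eq:proj}
\|v_a-c\varphi_a\|_a^2=\sum_{j\neq n_0}(1+\lambda_j^a)|c_j|^2
\leq C\|f_a\|^2\leq C|a|^{2(m+1)}.
\end{equation}
Since $\|\varphi_a\|_a^2=1+\lambda_{n_0}^a$ is bounded, it remains to show
that $|c-1|\leq C|a|^{m+1}$. Let
$\mu=\langle g_a\varphi_0,\varphi_a\rangle$. The functions $\varphi_a$ and
$g_a\varphi_0$ have unit norm, so \eqref{eq:va}, \eqref{eq:small} and
\eqref{eq:proj} give
\[
|c-\mu|\leq\|\eta r_a\|\leq C|a|^{m+1},\qquad
\big||c|-1\big|\leq\|c\varphi_a-g_a\varphi_0\|\leq C|a|^{m+1}.
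\]
By \eqref{eq:norm}, $\mu>0$. Hence $\big|\mu-|c|\big|\leq|\mu-c|$, and
$|c-1|\leq2|c-\mu|+\big||c|-1\big|\leq C|a|^{m+1}$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

By \eqref{eq:ga} and \eqref{eq:va}, almost everywhere in $\Omega$,
\[
(i\nabla+A_a)\varphi_a-g_a(i\nabla+A_0)\varphi_0
=-\eta\,(i\nabla+A_a)r_a-ir_a\nabla\eta+(i\nabla+A_a)(\varphi_a-v_a).
\]
By \eqref{eq:small} and Lemma \ref{l:compare}, the last two terms have
$L^2$ norm $O(|a|^{(k+1)/2})=o(|a|^{k/2})$. For the first term,
\eqref{eq:scaling} and Lemma \ref{l:limit} give
\[
|a|^{-k}\big\|\eta\,(i\nabla+A_a)r_a\big\|^2
=\int_{\Sigma_a}\eta(az)^2\,|\nabla w_a(z)|^2
\to(|\beta_1|^2+|\beta_2|^2)\,\mathfrak L\quad\text{as }a\to0.
\]
This proves \eqref{eq:main}, with $\mathfrak L=\int_\Sigma|F'|^2$ positive
and depending only on $k$. Formula \eqref{eq:value} is Proposition
\ref{p:value}.\qed

\begin{thebibliography}{99}

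\bibitem{AF1} L. Abatangelo, V. Felli, \emph{Sharp asymptotic estimates for
eigenvalues of Aharonov--Bohm operators with varying poles}, Calc. Var.
Partial Differential Equations 54 (2015), 3857--3903.

\bibitem{AF2} L. Abatangelo, V. Felli, \emph{On the leading term of the
eigenvalue variation for Aharonov--Bohm operators with a moving pole}, SIAM
J. Math. Anal. 48 (2016), 2843--2868.

\bibitem{AF3} L. Abatangelo, V. Felli, \emph{Rate of convergence for
eigenfunctions of Aharonov--Bohm operators with a moving pole},
arXiv:1612.01330.

\bibitem{AF4} L. Abatangelo, V. Felli, \emph{Bifurcation of double
eigenvalues for Aharonov--Bohm operators with a moving pole},
arXiv:2410.23917.

\bibitem{AFL} L. Abatangelo, V. Felli, C. L\'ena, \emph{Eigenvalue variation
under moving mixed Dirichlet--Neumann boundary conditions and
applications}, ESAIM Control Optim. Calc. Var. 26 (2020); arXiv:1804.10569.

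\bibitem{AFNN} L. Abatangelo, V. Felli, B. Noris, M. Nys, \emph{Estimates
for eigenvalues of Aharonov--Bohm operators with varying poles and
non-half-integer circulation}, Anal. PDE 11 (2018), no. 7;
arXiv:1706.05247.

\bibitem{BNNT} V. Bonnaillie-No\"el, B. Noris, M. Nys, S. Terracini,
\emph{On the eigenvalues of Aharonov--Bohm operators with varying poles},
Anal. PDE 7 (2014), 1365--1395.

\bibitem{FFT} V. Felli, A. Ferrero, S. Terracini, \emph{Asymptotic behavior
of solutions to Schr\"odinger equations near an isolated singularity of the
electromagnetic potential}, J. Eur. Math. Soc. 13 (2011), 119--174.

\bibitem{FNOS} V. Felli, B. Noris, R. Ognibene, G. Siclari,
\emph{Quantitative spectral stability for Aharonov--Bohm operators with many
coalescing poles}, arXiv:2306.05008.

\bibitem{FNS} V. Felli, B. Noris, G. Siclari, \emph{On Aharonov--Bohm
operators with multiple colliding poles of any circulation},
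arXiv:2406.09942.

\bibitem{HHO} B. Helffer, T. Hoffmann-Ostenhof, \emph{On a magnetic
characterization of spectral minimal partitions}, J. Eur. Math. Soc. 15
(2013), 2081--2092.

\bibitem{LW} A. Laptev, T. Weidl, \emph{Hardy inequalities for magnetic
Dirichlet forms}, Oper. Theory Adv. Appl. 108, Birkh\"auser, 1999,
299--305.

\bibitem{Lena} C. L\'ena, \emph{Eigenvalues variations for Aharonov--Bohm
operators}, J. Math. Phys. 56 (2015), 011502.

\bibitem{Watson} G. N. Watson, \emph{A Treatise on the Theory of Bessel
Functions}, 2nd ed., Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
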